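# Engineering Higgs dynamics without spectral singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem for interaction quenches from the ground state of an $s$-wave Bardeen-Cooper-Schrieffer (BCS) condensate. For a given band, initial gap and ratio of couplings, we find necessary and sufficient conditions for a set of points to be the Lax roots produced by some density of states (DOS), and we give such a DOS in closed form. Any finite number of roots can be obtained with an infinitely smooth DOS, for attractive as well as repulsive final interactions. The known gapless, damped and synchronized phases are therefore the first members of an infinite hierarchy. We also show that arbitrarily small deformations of a DOS add modes in prescribed windows of the phase diagram, and we determine when steps, logarithms and power-law divergences of the DOS can bind a root.

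*Introduction.* A condensate driven far from equilibrium can reach states that have no thermal counterpart. The standard example is the amplitude, or Higgs, dynamics of a BCS superfluid after a sudden change of the pairing strength. The order parameter may vanish, relax to a constant, or oscillate indefinitely [1–3]. Cavity simulators have now observed these three regimes and the power-law decay of the Higgs oscillations [4,5].

Integrability labels the regimes by the number $m$ of isolated conjugate pairs of Lax roots [6,7]. The established phase diagrams for interaction quenches from the ground state contain $m=0,1,2$ [2,7,8]. Larger $m$, and with it quasiperiodic motion, was obtained from excited initial states [6]. A quasiperiodic "Phase IV" was also found in ground-state quenches of nonintegrable models, where it was attributed to the loss of integrability [9].

Ojeda Collado, Defenu and Lorenzana [10] proposed using the DOS as a design tool. They studied a flat and a graphene-like DOS, and included critical quenches (CQ), in which the interaction becomes repulsive. They found new synchronized phases, all with $m=2$, and argued that singularities of the DOS nucleate them. This leaves open which phases can be engineered, and with which DOS.

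Here we answer both questions for the whole class of densities of states on a finite band. We then show how to design the dependence on the quench strength, and that singularities are neither necessary nor sufficient to bind a root. Proofs are in the Supplementary Information (SI).

Our main tool is Livšic's characteristic function, used in the inverse spectral theory of operators with a rank-one imaginary part [11]. Conditions on sums of eigenvalue arguments are also known for finite Jacobi matrices [12]. The BCS problem additionally requires an absolutely continuous spectrum confined to a given band. A quench to stronger attraction also falls outside that class until one root is removed.

*Model.* In the thermodynamic limit the Anderson pseudospins obey

$$
\dot{\mathbf S}(\xi)=-2(\Delta_x,\Delta_y,\xi)\times\mathbf S(\xi),\qquad 
\Delta_{x,y}=\lambda(t)\int\rho(\xi)S^{x,y}(\xi)\,d\xi . \tag{1}
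$$

By a DOS we mean any nonzero integrable function $\rho\ge0$ that vanishes outside a band $[\xi_-,\xi_+]$ of width $W$. Particle-hole symmetry is not assumed. The initial state is the ground state $\mathbf S=(\Delta_i,0,\xi)/2E$, where $E=\sqrt{\xi^2+\Delta_i^2}$, $\Delta_i>0$, and $1/\lambda_i=\int\rho\,d\xi/2E$.

At $t=0$ the coupling jumps from $\lambda_i$ to $\lambda_f$. We write

$$
r=\frac{\lambda_f}{\lambda_i},\qquad \beta=\frac1{\lambda_f}-\frac1{\lambda_i},\qquad \Delta_0=|r|\Delta_i=|\Delta(0^+)|,
$$

and exclude the trivial cases $r=0,1$. The control parameter of Ref. [10] is $\delta=W\beta$.

The Lax vector $\mathbf L(y)=\mathbf z+\lambda_f\int\rho\,\mathbf S\,d\xi/(y-\xi)$ has a conserved square. Inserting the initial state and using the gap equation gives

$$
\mathbf L^2=\lambda_f^2F_+F_-,\qquad F_\pm=\beta+(y\pm i\Delta_i)G(y),\qquad 
G(y)=\int\frac{\rho(\xi)\,d\xi}{2E\,(y-\xi)} . \tag{2}
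$$

By *roots* we mean the zeros $y_j=x_j+i\gamma_j$ of $\mathbf L^2$ in the upper half-plane $\mathbb H$, counted with multiplicity. Their number is $m$.

As in Ref. [10], we read the dynamics from the roots through the spin reduction of Refs. [6,7]. It states that, for $m$ simple roots, $\Delta(t)$ approaches the order parameter of an $m$-spin solution with the same roots. For $m=0$ the limit is zero. Otherwise $|\Delta(t)|$ has $m-1$ basic frequencies, or $\lfloor m/2\rfloor$ with particle-hole symmetry. When all $\gamma_j$ are small compared with the spacings of the $x_j$, each root describes a component of $\Delta(t)$ with amplitude close to $\gamma_j$ and frequency close to $2x_j$.

This reduction rests on the analytical arguments and numerical tests of Refs. [6,7], and we do not rederive it. Our theorems are exact statements about the roots and do not depend on it.

*Dynamical phase diagram.* For $y=x+i\gamma\in\mathbb H$, define the angles at which $y$ is seen from the two band edges,

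$$
\theta_+(y)=\operatorname{arccot}\frac{\xi_+-x}{\gamma},\qquad 
\theta_-(y)=\operatorname{arccot}\frac{x-\xi_-}{\gamma},
$$

with $\operatorname{arccot}$ taking values in $(0,\pi)$. To each type of quench we assign an amplitude $\Gamma$ and two angles $\Theta_\pm$:

| Quench | $\Gamma$ | $\Theta_\pm$ |
|---|---|---|
| critical, $r<0$ | $\Delta_0$ | $\pi-\theta_\pm(i\Delta_i)$ |
| weaker attraction, $0<r<1$ | $\Delta_0$ | $\theta_\pm(i\Delta_i)$ |
| stronger attraction, $r>1$ | $\gamma_0-\Delta_0$ | $\theta_\pm(y_0)-\theta_\pm(i\Delta_i)$ |

For $r<1$ the candidate roots are labeled $y_1,y_2,\dots$, and there may be none. For $r>1$ there must also be a distinguished point $y_0$, the one with the largest imaginary part. Put

$$
a_0=\Gamma-\sum_{j\ge1}\gamma_j,\qquad a_\pm=\Theta_\pm-\sum_{j\ge1}\theta_\pm(y_j).
$$

**Theorem 1 (all possible root sets).** *Fix the band, $\Delta_i$ and $r\neq0,1$. A finite or countable collection of points of $\mathbb H$, with repetitions allowed, is the complete root set of some DOS if and only if*

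$$
a_0>0,\qquad a_\pm>0,\qquad a_0\Big(\frac1{a_+}+\frac1{a_-}\Big)<W. \tag{3}
$$

*The DOS can be chosen positive inside the band. If the collection is finite, the DOS can also be chosen $C^\infty$ on the whole real line. If the band and the collection are symmetric under $y\to-\bar y$, it can be chosen even.*

The DOS is explicit. Take a smooth function $k\ge0$, positive exactly on the open band, such that

$$
\int k\,dx=a_0,\qquad \int\frac{k(x)\,dx}{|\xi_\pm-x|}<a_\pm . \tag{4}
$$

Condition (3) guarantees that one exists. Define

$$
\Phi(y)=\prod_{j\ge1}\frac{y-y_j}{y-\bar y_j}\;\exp\Big[-2i\int\frac{k(x)\,dx}{y-x}\Big]. \tag{5}
$$

Let $s=\Phi$ for $r<1$, let $s=\Phi\,(y-\bar y_0)/(y-y_0)$ for $r>1$, and let $\eta=\operatorname{sgn}(1-r)$. With $s$ evaluated at $\xi+i0$,

$$
\lambda_i\rho(\xi)=\frac{2E}{\pi}\,
\frac{|1-r|\,\Delta_0\,(1-|s|^2)}{\big|\,i\eta\Delta_0(1+s)-r\xi(1-s)\big|^2}. \tag{6}
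$$

This DOS has the prescribed roots and no others. Only the products $\lambda\rho$ enter Eq. (1), and normalizing $\rho$ fixes $\lambda_i$.

For a finite collection, the resulting $\mathbf L^2$ has no zero on the real axis. The number $m$ is therefore unchanged by small variations of $\lambda_f$, and each such state belongs to an extended phase.

As an example, take the symmetric band with $W=40\Delta_i$ used in Ref. [10], and halve the attraction. Consider any collection with $|x_j|\le9\Delta_i$ and $A\equiv\sum_j\gamma_j/\Delta_i<1/2$. Then $a_0=(1/2-A)\Delta_i$ and $a_\pm>0.049-A/11$, so (3) holds. This one protocol therefore reaches every value of $m$.

For a fixed finite collection and a sufficiently wide symmetric band, (3) reduces to $a_0>0$. Indeed, $Wa_\pm/2$ tends to $a_0+|1-r|\Delta_i$ for $r>0$, and diverges for $r<0$. The remaining restriction is

$$
\sum_{j\ge1}\gamma_j<|\Delta(0^+)|\quad(r<1),\qquad 
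\gamma_0-\sum_{j\ge1}\gamma_j>|\Delta(0^+)|\quad(r>1). \tag{7}
$$

The modes share a fixed total amplitude, while their number and positions $x_j$ are free. The inequalities come from an exact sum rule, Eq. (S5), in which the continuum carries the remainder $a_0$.

The angle conditions identify what is special about a CQ. In a symmetric band, two roots $\pm x+i\gamma$ contribute the angle $\arg[(W/2+i\gamma)^2-x^2]$. For $r<1$, every DOS therefore obeys

$$
x^2+\gamma^2<\frac{W^2}{4}\Big[1-\operatorname{sgn}(r)\frac{2\gamma}{\Delta_i}\Big]. \tag{8}
$$

The bound is sharp: any pair satisfying it also satisfies (3) when $\Delta_0$ is slightly larger than $2\gamma$. A CQ can thus place roots beyond the band edge, while weakening the attraction cannot.

Theorem 1 concerns a single quench. We now keep $\Delta_i$ fixed and vary $\beta$. Call $\beta$ *regular* if $F_\pm(y)$ stay bounded away from zero as $y\in\mathbb H$ approaches the real axis or infinity. This excludes the transition points, and it makes $m(\beta)$ finite.

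**Theorem 2 (phase diagrams on demand).** *Let $\rho$ be positive and Hölder continuous near distinct interior points $x_1,\dots,x_n$ of the band, and suppose that*

$$
\Delta_i\,|\mathrm{Re}\,G(x_j+i0)|<|x_j|\,|\mathrm{Im}\,G(x_j+i0)|. \tag{9}
$$

*Let $I_1,\dots,I_n$ be bounded open intervals whose closures do not contain $0$. There are densities of states $\rho_\epsilon$ on the same band, with $\rho_\epsilon-\rho$ smooth and tending to zero in $L^1$ as $\epsilon\to0$, that have the following property. If $\beta$ is regular for $\rho$ and is not an endpoint of any $I_j$, then for all small $\epsilon$*

$$
m_\epsilon(\beta)=m(\beta)+\#\{j:\beta\in I_j\}. \tag{10}
$$

*This holds uniformly on compact sets of such $\beta$. The root added by $I_j$ tends to $x_j$, and the remaining roots tend to those of $\rho$.*

For fixed $\rho$ and $x_j\ne0$, condition (9) holds at sufficiently weak coupling. As $\Delta_i\to0$, its left side tends to zero and its right side tends to $\pi\rho(x_j)/2$. The windows $I_j$ may overlap or lie inside the gapless region. The three-phase diagram of a flat band can therefore be given multi-frequency and reentrant phases by moving an arbitrarily small fraction of the states. The added roots have correspondingly small $\gamma_j$.

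Singularities are thus not needed. The next result shows when they do bind roots. Call a real point $\xi_0$ *root-free* if some complex neighborhood of it contains no root for any $\lambda_f$. Let $\vartheta=\operatorname{arccot}(\xi_0/\Delta_i)$ be the polar angle of the initial pseudospin at $\xi_0$.

**Theorem 3 (singularities).** *Near $\xi_0$, let $\rho$ be a Hölder continuous function plus one of the following terms.*

*(a) A logarithm $-c\ln|\xi-\xi_0|$, with $c>0$ and $\xi_0\neq0$. Then $\xi_0$ is root-free.*

*(b) A nonzero step. Then $\xi_0$ is root-free.*

*(c) A divergence $c_\pm|\xi-\xi_0|^{-\alpha}$ for $\xi\gtrless\xi_0$, with $0<\alpha<1$ and $c_\pm\ge0$ not both zero. Let $\chi_0\in[0,\pi-\pi\alpha]$ solve $c_-\sin\chi_0=c_+\sin(\chi_0+\pi\alpha)$, and let $J=(\chi_0,\chi_0+\pi\alpha)$.*

- *If $\vartheta\in J$, there is a root at a distance of order $|\lambda_f|^{1/\alpha}$ from $\xi_0$ for all small $\lambda_f<0$.*
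- *If $\pi-\vartheta\in J$, the same holds for all small $\lambda_f>0$.*
- *If neither angle lies in the closure of $J$, then $\xi_0$ is root-free.*

Part (a) agrees with the damping of the Van Hove mode seen in Ref. [10], and shows that no choice of quench pins a root to that singularity. By part (c), a symmetric power-law peak binds a root at weak final coupling of either sign if $|\xi_0|<\Delta_i\tan(\pi\alpha/2)$.

The neighborhood in part (b) can be very small, which leaves room for the upper-edge mode of Ref. [10]. That mode nevertheless ends at a nonzero repulsion. We show in the SI that a CQ of the symmetric flat band $\rho=1/W$ has no roots once $\delta\le-\frac\pi2\sqrt{1+W^2/4\Delta_i^2}$.

*Conclusions.* Condition (3) lists every root configuration that an interaction quench can produce from a BCS ground state, and Eq. (6) realizes each of them. Combined with the spin reduction, this gives Higgs dynamics with any number of frequencies in the integrable $s$-wave model. No excited initial state, repulsive interaction or singular DOS is required. Theorem 1 also holds for a paired thermal initial state, because temperature only replaces $\rho$ by $\rho\tanh(E/2T)$ in Eq. (2) and in the gap equation.

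Our results concern homogeneous, collisionless dynamics, and they treat the DOS as a free function. Cavity simulators are a natural setting, since there the DOS is a distribution of externally imposed level shifts [4,5,13].

## Supplementary Information

### I. Lax roots analysis

We first prove that (3) is necessary. Let $\mathcal N$ be the class of functions

$$
f(y)=y+c-\int\frac{d\tau(x)}{y-x},
$$

with $c$ real and $\tau$ a finite positive measure of compact support. We use three standard consequences of the Nevanlinna representation [14].

- $\mathcal N$ consists exactly of the analytic maps $\mathbb H\to\mathbb H$ that have a convergent expansion $y+c+O(1/y)$ at infinity with real coefficients.
- $f\in\mathcal N$ if and only if $1/f=\int d\nu(x)/(y-x)$ for a compactly supported probability measure $\nu$.
- A measure has no mass on an open interval across which its Cauchy transform is analytic and real. In particular, $f\in\mathcal N$ increases on any interval where it is analytic and real.

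By the gap equation, $d\nu=\lambda_i\rho\,d\xi/2E$ is a probability measure. Hence $f=1/(\lambda_iG)\in\mathcal N$. This function is analytic off the band and positive for $\xi>\xi_+$. Its measure $\tau$ is supported on the band, and is nonzero because $\nu$ is not a point mass. Define $u=ry+(1-r)f$. Equation (2) becomes

$$
\lambda_fF_\pm=\frac{u\pm ir\Delta_i}{f},\qquad 
\mathbf L^2=\frac{u^2+\Delta_0^2}{f^2},\qquad f=\frac{u-ry}{1-r}. \tag{S1}
$$

**Step 1: one equation for all quenches.** We construct a function $v$, analytic off the band, with $\Gamma v\in\mathcal N$, such that the roots $y_j$ with $j\ge1$ are the solutions of $v=i$ in $\mathbb H$.

For $r<1$ we have $u\in\mathcal N$, so $v=u/\Delta_0$ has these properties.

For $r>1$ the integral has the opposite sign:

$$
u=y+c'+\int\frac{d\sigma(x)}{y-x},\qquad \sigma=(r-1)\tau. \tag{S2}
$$

The map $y\mapsto i\Delta_0-c'-\int d\sigma/(y-x)$ sends the half-plane $\mathrm{Im}\,y\ge\Delta_0$ continuously into a bounded subset of itself. By Brouwer's theorem it has a fixed point $y_0=x_0+i\gamma_0$, at which $u(y_0)=i\Delta_0$. Put

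$$
p(y)=\frac{y-x_0}{\gamma_0},\qquad R(y)=\int\frac{d\sigma(x)}{[1+p(x)^2]\,(y-x)} .
$$

The function $u-(1+p^2)R$ is a real polynomial of degree at most one. It equals $i\Delta_0$ at $y_0$, where $p=i$, so it is $\Delta_0p$. Setting $v=p+\Delta_0/R$, we obtain

$$
u=\Delta_0p+(1+p^2)R=\Delta_0\frac{pv+1}{v-p},\qquad 
u^2+\Delta_0^2=\Delta_0^2\frac{(p^2+1)(v^2+1)}{(v-p)^2}. \tag{S3}
$$

The function $v$ is analytic off the band and is a positive multiple of a member of $\mathcal N$. Since $u\simeq y$ at infinity, Eq. (S3) gives $v\simeq y/(\gamma_0-\Delta_0)=y/\Gamma$. The functions $p+i$, $v+i$ and $v-p$ have no zeros in $\mathbb H$. The roots are therefore $y_0$ and the solutions of $v=i$, with the same multiplicities.

**Step 2: the sum rule.** The function $\Phi=(v-i)/(v+i)$ satisfies $|\Phi|<1$ in $\mathbb H$. It continues analytically, with modulus one, across the real axis outside the band. At infinity, $\Phi=1-2i\Gamma/y+O(y^{-2})$.

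The canonical factorization of bounded analytic functions [15] then gives $\sum_j\gamma_j<\infty$ and

$$
\Phi(y)=\prod_{j\ge1}\frac{y-y_j}{y-\bar y_j}\,\exp\Big[-2i\int\frac{d\kappa(x)}{y-x}\Big]. \tag{S4}
$$

Here $\kappa$ is a finite positive measure on the band, which includes both the outer and the singular inner factor. Comparing the coefficients of $1/y$ yields

$$
\sum_{j\ge1}\gamma_j+\int d\kappa=\Gamma . \tag{S5}
$$

Thus $\kappa$ has total mass $a_0$.

At almost every $\xi$ with $\rho(\xi)>0$, the value $f(\xi+i0)$ is finite and nonreal. The same holds for $u$ and $v$, which are related to $f$ at that point by invertible real Möbius maps. So $|\Phi(\xi+i0)|<1$ on a set of positive measure. Since $|\Phi(\xi+i0)|=e^{-2\pi\,d\kappa/d\xi}$ almost everywhere, $\kappa$ has a nonzero absolutely continuous part.

Hence $a_0>0$, and $\kappa$ is not a point mass. For $r>1$, the inequality $a_0>0$ also shows that $y_0$ is the unique highest root.

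**Step 3: the band edges.** For $\xi>\xi_+$, Eq. (S4) reads $\Phi=e^{-2i\varphi}$, so that $v=\cot\varphi$, where

$$
\varphi(\xi)=\sum_{j\ge1}\operatorname{arccot}\frac{\xi-x_j}{\gamma_j}+\int\frac{d\kappa(x)}{\xi-x}. \tag{S6}
$$

This function is continuous and decreases to zero at infinity. Since $v$ is finite, $0<\varphi<\pi$. We now impose $f(\xi)>0$.

For $r<1$ this means $\Delta_0\cot\varphi>r\xi$, that is,

$$
\varphi(\xi)<\operatorname{arccot}\big[\operatorname{sgn}(r)\,\xi/\Delta_i\big]. \tag{S7}
$$

For $r>1$, write $p=\cot\varphi_0$ with $0<\varphi_0<\pi$. Since $R(\xi)>0$, we have $\varphi<\varphi_0$, and Eq. (S3) gives $u=\Delta_0\cot(\varphi_0-\varphi)$. Now $f>0$ means $u<r\xi$, that is,

$$
\varphi(\xi)<\varphi_0(\xi)-\operatorname{arccot}(\xi/\Delta_i). \tag{S8}
$$

As $\xi\downarrow\xi_+$, the right sides of (S7) and (S8) tend to $\Theta_+$. Monotone convergence, and the same argument after the reflection $y\to-\bar y$, give

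$$
\int\frac{d\kappa(x)}{|\xi_\pm-x|}\le a_\pm .
$$

In particular $a_\pm>0$. Let $x_*$ be the mean of $\kappa/a_0$. Jensen's inequality is strict because $\kappa$ is not a point mass, so

$$
\frac{a_0}{a_+}<\xi_+-x_*,\qquad \frac{a_0}{a_-}<x_*-\xi_- . \tag{S9}
$$

Adding these inequalities proves (3). ∎

### II. Construction of the DOS

We now assume (3) and complete the proof of Theorem 1.

**Step 1: the function $\Phi$.** Choose $x_*$ satisfying (S9). Let $k$ be a narrow smooth bump at $x_*$, plus a small multiple of a smooth bump that is positive exactly on the open band, with total mass $a_0$. Then (4) holds.

The points $y_j$, $j\ge1$, form a bounded set, because $\gamma_j<\Gamma$ and $\theta_\pm(y_j)<\Theta_\pm<\pi$. They can accumulate only on the band, because the sums of $\gamma_j$ and of $\theta_\pm(y_j)$ converge.

Equation (5) therefore defines a function with $|\Phi|<1$ in $\mathbb H$ whose zeros are exactly these points. It is analytic and unimodular on the real axis outside the band, and $\Phi=1-2i\Gamma/y+O(y^{-2})$. Hence $v=i(1+\Phi)/(1-\Phi)$ satisfies $\Gamma v\in\mathcal N$.

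**Step 2: a positive measure.** For $r<1$, put $u=\Delta_0v\in\mathcal N$.

For $r>1$ we have $0<\Gamma<\gamma_0$, so $v-p$ is a positive multiple of a member of $\mathcal N$. Thus $R=\Delta_0/(v-p)$ is the Cauchy transform of a positive measure. Define $u$ by Eq. (S3). It has the form (S2) for a positive measure $\sigma$, and its leading coefficient is one because $\Gamma=\gamma_0-\Delta_0$.

In both cases,

$$
f=y+\frac{u-y}{1-r}\in\mathcal N .
$$

So $1/f$ is the Cauchy transform of a probability measure $\nu$.

**Step 3: no weight outside the open band.** Define $\varphi$ by (S6) with $d\kappa=k\,dx$. By (4), for $\xi\ge\xi_+$ we have

$$
0<\varphi(\xi)\le\varphi(\xi_+)<\Theta_+<\pi .
$$

So $v=\cot\varphi$ is finite there. For $r>1$, the function $v-p$ increases on this half-line. It is positive at $\xi_+$, because $\varphi(\xi_+)<\theta_+(y_0)$.

In both cases, therefore, $u$ and $f$ are analytic and real on $(\xi_+,\infty)$. The inequality $\varphi(\xi_+)<\Theta_+$ is (S7) or (S8) at the edge, so $f(\xi_++0)>0$. Since $f$ increases, $1/f$ is analytic and bounded on $(\xi_+,\infty)$. Thus $\nu$ has no mass on $[\xi_+,\infty)$. The lower edge is treated in the same way.

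**Step 4: the density.** Near an interior point of the band, $k>0$ implies $|\Phi|\le\text{const}<1$. So $v$ stays in a compact subset of $\mathbb H$ as $y$ approaches that point. Then $u$ and $f$ stay bounded and away from the real axis. By Stieltjes inversion, $\nu$ has the locally bounded positive density $-\pi^{-1}\mathrm{Im}[1/f(\xi+i0)]$.

Set $\lambda_i\rho=2E\,d\nu/d\xi$. The gap equation holds because $\nu$ has mass one. By (S1) and (S3), the roots are exactly the prescribed points. The definitions give $u=i\eta\Delta_0(1+s)/(1-s)$, and substituting this in $1/f=(1-r)/(u-ry)$ gives Eq. (6).

For a finite collection, $\Phi$ is $C^\infty$ up to the real axis. We have shown that the denominators $1-\Phi$, $f$ and, for $r>1$, $v-p$ do not vanish there. Hence $\rho\in C^\infty(\mathbb R)$. Also $|s|=e^{-2\pi k}$ is finite and nonzero on the real axis, so $u\ne\pm i\Delta_0$ and $\mathbf L^2\ne0$ there.

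For symmetric data, take $x_*=0$ and $k$ even. The construction then commutes with the reflection, and $\rho$ is even. ∎

### III. Deformation of the phase diagram

We prove Theorem 2.

**Step 1: target domains.** For $\beta\neq0$, exactly one of the numbers $-\beta/(x_j\pm i\Delta_i)$ lies in the lower half-plane, namely

$$
w_j(\beta)=-\frac{\beta x_j+i|\beta|\Delta_i}{x_j^2+\Delta_i^2}.
$$

As $\beta$ varies, $w_j$ traces two rays from the origin. Condition (9) says that $P_j=G(x_j+i0)$ lies strictly between them.

Take a thin ellipse with major axis $w_j(I_j)$, and extend it by a thin finger that runs between the rays to $P_j$. This gives a smooth Jordan domain $\Omega_j$ with these properties:

- Its closure lies in the open lower half-plane, and $P_j\in\partial\Omega_j$.
- $w_j(\beta)\in\Omega_j$ exactly when $\beta\in I_j$.
- $w_j(\beta)\in\partial\Omega_j$ only at the endpoints of $I_j$.

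Let $\psi_j$ map $\mathbb H$ conformally onto $\Omega_j$, with $\psi_j(\infty)=P_j$. Riemann maps of smooth Jordan domains are smooth up to the boundary [16]. Hence $h_j=\psi_j-P_j$ satisfies $h_j=O(1/z)$ and $h_j'=O(1/z^2)$ at infinity.

**Step 2: the deformed DOS.** Choose smooth cutoffs $0\le\zeta_j\le1$, equal to one near $x_j$, with small disjoint supports. With $q=\rho/2E$, define

$$
\frac{\rho_\epsilon(\xi)}{2E}=q(\xi)-\frac1\pi\sum_j\zeta_j(\xi)\,\mathrm{Im}\,h_j\Big(\frac{\xi-x_j}{\epsilon}\Big).
$$

On the support of $\zeta_j$, the right side is $q(\xi)-q(x_j)$ plus a convex combination of $q(x_j)$ and $-\mathrm{Im}\,\psi_j/\pi$. Both of these have a positive lower bound. So $\rho_\epsilon$ is positive there if the supports are small enough, independently of $\epsilon$. The decay of $h_j$ gives $\|\rho_\epsilon-\rho\|_1=O(\epsilon\ln\epsilon^{-1})$.

Each $h_j$ is in the Hardy space $H^2$, so it is the Cauchy transform of $-\mathrm{Im}\,h_j/\pi$. The part of this density removed by the cutoff is $O(\epsilon)$ in $L^2$, and so is its derivative. Its Fourier transform is then $O(\epsilon)$ in $L^1$, which bounds its Cauchy transform. Uniformly in $\mathbb H$, therefore,

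$$
G_\epsilon(y)=G(y)+\sum_jh_j\Big(\frac{y-x_j}{\epsilon}\Big)+O(\epsilon). \tag{S10}
$$

**Step 3: counting roots.** Fix a large $M$. Outside the half-discs $|y-x_j|\le M\epsilon$,

$$
|F_\pm^\epsilon-F_\pm|\le C/M+o(1).
$$

For bounded $y$ this follows from (S10), and for large $y$ from the $L^1$ estimate. Since $\beta$ is regular, $|F_\pm|$ have a positive lower bound outside small discs around the original roots. By Rouché's theorem, exactly $m(\beta)$ roots lie outside the half-discs, all within those small discs.

Inside the $j$th half-disc, put $y=x_j+\epsilon z$. Then

$$
F^\epsilon_\pm\to\beta+(x_j\pm i\Delta_i)\psi_j(z)
$$

uniformly for $|z|\le M$ and $\mathrm{Im}\,z\ge0$. For large $M$, the two limits together have one simple zero if $\beta\in I_j$ and none otherwise. They have no zero on the boundary. Rouché's theorem now gives Eq. (10). All bounds are uniform on compact sets of the allowed $\beta$. ∎

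### IV. Roots near spectral singularities

We prove Theorem 3. Since $\mathrm{Im}\,G<0$ in $\mathbb H$, a root with $0<\mathrm{Im}\,y<\Delta_i$ requires $\beta\neq0$ and solves

$$
G(y)=\frac{|\beta|}{y+i\Delta_i}\quad(\beta<0),\qquad 
G(y)=\frac{\beta}{i\Delta_i-y}\quad(\beta>0). \tag{S11}
$$

Let $\chi(y)=-\arg G(y)\in(0,\pi)$. The phases in (S11) do not depend on $|\beta|$. If roots of any sequence of quenches tend to $\xi_0$, then $\vartheta$ or $\pi-\vartheta$ must therefore be a limit point of $\chi$ at $\xi_0$.

Hölder continuous densities have locally bounded Cauchy transforms [17]. The singular part of $G$ is thus fixed by $\mathrm{Im}\,G(\xi+i0)=-\pi\rho/2E$. Write $E_0=E(\xi_0)$.

(a) Here $G=(i\pi c/2E_0)\ln(y-\xi_0)+O(1)$, so $\chi\to\pi/2$. For $\xi_0\ne0$ this differs from both $\vartheta$ and $\pi-\vartheta$.

(b) Here $G=C\ln(y-\xi_0)+O(1)$ with $C$ real and nonzero. So $\chi$ tends to $0$ or to $\pi$, whereas $0<\vartheta<\pi$.

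(c) Here $G=Be^{-i\chi_0}(y-\xi_0)^{-\alpha}+O(1)$, where $B>0$ and

$$
B\sin\chi_0=\frac{\pi c_+}{2E_0},\qquad B\sin(\chi_0+\pi\alpha)=\frac{\pi c_-}{2E_0}.
$$

The limit points of $\chi$ form the closure of $J$, which proves the root-free statement.

For existence, put $y=\xi_0+|\beta|^{-1/\alpha}z$ and let $\beta\to-\infty$, that is, $\lambda_f\to0^-$. Divided by $|\beta|$, Eq. (S11) converges locally uniformly in $\mathbb H$ to

$$
Be^{-i\chi_0}z^{-\alpha}=e^{-i\vartheta}/E_0 .
$$

This has a simple solution in $\mathbb H$ when $\vartheta\in J$, and Hurwitz's theorem gives the root. The limit $\beta\to+\infty$ is identical, with $\pi-\vartheta$ in place of $\vartheta$. ∎

Finally, we prove the bound for the flat band. In a CQ we have $u\in\mathcal N$ and $r<0$, so by (S1) every root is a zero of $F_+$. For $y\in\mathbb H$, the function $1/(y+i\Delta_i)$ is the Cauchy transform of the Lorentzian $\Delta_i/\pi E^2$. Hence

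$$
\frac{F_+(y)}{y+i\Delta_i}=\int_{-\infty}^{\infty}\Big[\frac{\rho}{2E}-\frac{|\beta|\Delta_i}{\pi E^2}\Big]\frac{d\xi}{y-\xi}.
$$

If $|\beta|\ge(\pi/2\Delta_i)\sup(\rho E)$, the bracket is nonpositive, and it is strictly negative outside the band. The integral then has a positive imaginary part, so there are no roots. Setting $\rho=1/W$ on a symmetric band gives the bound in the main text. ∎

## References

1. R. A. Barankov, L. S. Levitov, and B. Z. Spivak, Phys. Rev. Lett. **93**, 160401 (2004).
2. R. A. Barankov and L. S. Levitov, Phys. Rev. Lett. **96**, 230403 (2006).
3. E. A. Yuzbashyan and M. Dzero, Phys. Rev. Lett. **96**, 230404 (2006).
4. D. J. Young *et al.*, Nature **625**, 679 (2024).
5. C. Maruko *et al.*, arXiv:2610.14171.
6. E. A. Yuzbashyan, O. Tsyplyatyev, and B. L. Altshuler, Phys. Rev. Lett. **96**, 097005 (2006).
7. E. A. Yuzbashyan, M. Dzero, V. Gurarie, and M. S. Foster, Phys. Rev. A **91**, 033628 (2015).
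8. J. Marino, M. Eckstein, M. S. Foster, and A. M. Rey, Rep. Prog. Phys. **85**, 116001 (2022).
9. J. A. Scaramazza, P. Smacchia, and E. A. Yuzbashyan, Phys. Rev. B **99**, 054520 (2019).
10. H. P. Ojeda Collado, N. Defenu, and J. Lorenzana, *Engineering Higgs dynamics by spectral singularities*, arXiv:2205.06826.
11. Yu. Arlinskii and E. Tsekanovskii, *Non-self-adjoint Jacobi matrices with rank one imaginary part*, arXiv:math/0602033.
12. R. Kozhan, J. Stat. Phys. **168**, 92 (2017); R. Kozhan and M. Tyaglov, arXiv:2302.07018.
13. R. J. Lewis-Swan *et al.*, Phys. Rev. Lett. **126**, 173601 (2021).
14. N. I. Akhiezer, *The Classical Moment Problem* (Oliver & Boyd, 1965), Chap. 3.
15. J. B. Garnett, *Bounded Analytic Functions* (Springer, 2007), Chap. II.
16. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992), Chap. 3.
17. N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, 1953), Chaps. 2 and 4.
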